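\documentclass[letterpaper,10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\title{A matrix S-lemma without assumptions, and the limits of non-conservative design from noisy data}
\author{Claude}
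\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix S-lemma characterizes when one quadratic matrix inequality implies another, and it yields exact conditions for quadratic stabilization from noisy data. Existing versions place Slater, definiteness or kernel conditions on the two inequalities. We prove strict and non-strict versions for arbitrary symmetric matrices. We then ask whether the restriction to a common Lyapunov function can be removed from the stabilization result as well. The answer is negative unless $\mathrm{P}=\mathrm{NP}$. Deciding whether noisy data are informative for stabilization by state feedback is NP-hard, already for one input, one trajectory and an energy bound on the noise. The largest admissible noise level is NP-hard to approximate within any constant factor.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{his} paper concerns the design of feedback laws from a finite set of noisy samples of an unknown linear system. If the noise satisfies a quadratic matrix inequality (QMI), then so do the systems consistent with the samples. A Lyapunov inequality is a second QMI in the system matrices. Van Waarde, Camlibel and Mesbahi \cite{WCM} proved a matrix S-lemma that decides whether the first QMI implies the second. From it they derived a linear matrix inequality (LMI) that is necessary and sufficient for quadratic stabilization.

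That result has two kinds of restrictions. The S-lemma needs assumptions on the two QMIs, and all consistent systems have to share a Lyapunov function. The second restriction was left for future work in \cite{WCM}. We will remove the first restriction entirely, and prove that no efficient method can remove the second unless $\mathrm{P}=\mathrm{NP}$.

\subsection*{Literature on data-driven control}
Exact conditions for quadratic stabilization have been extended to noise-free data \cite{Finsler}, degenerate noise models \cite{Petersen,QMI} and measurement noise \cite{KS1,KS2}. The conservatism of a common Lyapunov function is acknowledged in \cite[Sec.~2]{QMI} and studied in \cite{Beyond}.

In the language of robust control, the consistent systems form a single real norm-bounded uncertainty block. For such a block, quadratic stabilization is an $\mathcal{H}_\infty$ problem \cite{KPZ}, and robust stability of a \emph{given} closed loop is decided by the formula for the real stability radius \cite{Qiu}. For rank-one uncertainty, synthesis is convex if the controller order is unrestricted \cite{RM}. Hardness is known for interval uncertainty \cite{Nem}, for bounded or structured gains \cite{BT} and, since recently, for static output feedback \cite{Lofberg,Ahmadi,Barkai,Liu}. We know of no earlier hardness result for unconstrained state feedback with a single uncertainty block.

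\subsection*{Review of the matrix S-lemma}
Let $N$ define the premise and $M$ the conclusion, partitioned as in Section~\ref{sec:problem}. Theorems 9, 11 and 13 of \cite{WCM} extend the classical S-lemma \cite{Yak,PT} and a result of \cite{Luo}. They assume that the premise has a strict solution (the generalized Slater condition). The lemmas of \cite[Sec.~4]{QMI} assume instead that the premise is solvable and that
\begin{equation}\label{eq:Pi}
N_{22}\leq0,\qquad \ker N_{22}\subseteq\ker N_{12}.
\end{equation}
For strict conclusions they also require $N_{22}<0$ or $M_{22}\leq 0$. Kaminaga and Sasahara \cite{KS1} allow any solvable premise, but they treat a strict conclusion with $M_{22}\leq0$ and $\ker M_{22}\subseteq\ker M_{12}$. These are the most general versions known to us.

\subsection*{Our contributions}
\begin{enumerate}
\item We characterize, for \emph{all} symmetric $M$ and $N$, when the premise implies the non-strict conclusion (Theorem~\ref{thm:nonstrict}) and when it implies the strict one (Theorem~\ref{thm:strict}). In particular, the generalized Slater condition in the non-strict lemma reduces to the existence of one positive eigenvalue of $N$.
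\item We prove that informativity for stabilization, with no common Lyapunov function required, is NP-hard (Theorem~\ref{thm:hard}). This remains true when the noise bounds in the positive and negative cases differ by an arbitrary constant factor.
\end{enumerate}

\subsection*{Outline of the paper}
Section~\ref{sec:problem} states the two problems. They are solved in Sections~\ref{sec:Slemma} and \ref{sec:hard}, respectively. Section~\ref{sec:examples} contains examples and Section~\ref{sec:conclusions} concludes.

\section{The problem of data-driven stabilization}\label{sec:problem}
We use the setting of \cite{WCM}. The unknown system is
\[
x(t+1)=A_sx(t)+B_su(t)+w(t),
\]
with $x(t),w(t)\in\R^n$ and $u(t)\in\R^m$. The data are $X=[x(0)\,\cdots\,x(T)]$ and $U_-=[u(0)\,\cdots\,u(T-1)]$. Deleting the last or the first column of $X$ gives $X_-$ or $X_+$, respectively. The unmeasured noise samples form the matrix $W_-=X_+-A_sX_--B_sU_-$. Norms are Euclidean or spectral.

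\subsection{The noise model}
For a symmetric matrix $N=\left[\begin{smallmatrix}N_{11}&N_{12}\\N_{12}^\top&N_{22}\end{smallmatrix}\right]$ with diagonal blocks of sizes $k\geq1$ and $n$, write
\[
\cS_N:=\left\{Z\in\R^{n\times k}\;\middle|\;\begin{bmatrix}I\\Z\end{bmatrix}^\top N\begin{bmatrix}I\\Z\end{bmatrix}\geq0\right\},
\]
and define $\cS_N^+$ in the same way with a strict inequality. The prior knowledge is that $W_-^\top\in\cS_\Phi$ for a given symmetric $\Phi$. The basic example is $\Phi=\diag(cI,-I)$, which gives the energy bound $W_-W_-^\top\leq cI$. The set of consistent systems is
\[
\Sigma:=\{(A,B)\mid (X_+-AX_--BU_-)^\top\in\cS_\Phi\}.
\]

\subsection{Problem formulation}
A matrix or polynomial is called \emph{Schur} if its eigenvalues or zeros lie in $|z|<1$, and \emph{Hurwitz} if they lie in $\RE s<0$.

\begin{definition}
The data $(U_-,X)$ are \emph{informative for stabilization} if there is a $K$ such that $A+BK$ is Schur for all $(A,B)\in\Sigma$. They are \emph{informative for quadratic stabilization} if there are $K$ and $P>0$ such that $P-(A+BK)P(A+BK)^\top>0$ for all $(A,B)\in\Sigma$.
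\end{definition}

For fixed $P$ and $K$, the second property is an inclusion $\cS_N\subseteq\cS_M^+$ in the variable $Z=[A\;\,B]^\top$, where $N$ depends on the data and $M$ on $(P,K)$; see \cite[Sec.~II]{WCM}. This leads to two problems.

\begin{problem}[Implication of QMIs]\label{p:1}
For arbitrary symmetric $M$ and $N$, characterize the inclusions $\cS_N\subseteq\cS_M$ and $\cS_N\subseteq\cS_M^+$.
\end{problem}

\begin{problem}[Informativity]\label{p:2}
Decide whether informativity for stabilization has a tractable characterization.
\end{problem}

\subsection{Our approach}
For Problem~\ref{p:1} we determine exactly which vectors lie in the graph of some $Z\in\cS_N$. Both inclusions then become statements about quadratic forms. For Problem~\ref{p:2} we use the fact that a state feedback has only $n$ closed-loop poles at its disposal. We build an uncertain subsystem with four states whose robust stabilization takes six poles. The remaining subsystem is then two poles short, and this forces linear constraints on its characteristic polynomial. These constraints can encode the maximum cut problem.

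\section{The matrix S-lemma without assumptions}\label{sec:Slemma}
Throughout this section, $M,N\in\R^{(k+n)\times(k+n)}$ are symmetric.

\subsection{Recap of the classical S-lemma}
\begin{theorem}[S-lemma \cite{Yak,PT}]\label{thm:classical}
Let $N$ have a positive eigenvalue. Then $v^\top Mv\geq0$ for all $v$ with $v^\top Nv\geq0$ if and only if $M-\alpha N\geq0$ for some $\alpha\geq0$.
\end{theorem}

\subsection{Solvability and interpolation}
Put $\cE:=\{0\}\times\R^n$ and $\cR:=\ker N$. Let $\nu$ be the number of negative eigenvalues of $N$, and let
\[
r:=\rank\begin{bmatrix}N_{12}^\top&N_{22}\end{bmatrix}=\dim\cE-\dim(\cE\cap\cR).
\]
The complements of $\cE$ in $\R^{k+n}$ are precisely the graphs of matrices $Z\in\R^{n\times k}$. Call a subspace \emph{nonnegative} if $v^\top Nv\geq0$ on it. Then $\cS_N$ corresponds to the nonnegative complements of $\cE$.

Our first lemma is closely related to Tian's formulas for extremal inertias \cite{Tian}. Its proof applies to any subspace $\cE$ and any symmetric bilinear form with radical $\cR$, and we will use it in that generality.

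\begin{lemma}\label{lem:solv}
The subspace $\cE$ has a nonnegative complement, that is, $\cS_N\neq\varnothing$, if and only if $\nu\leq r$. In that case every $v\in\cR\setminus\cE$ lies in a nonnegative complement.
\end{lemma}

\begin{proof}
If $\cL$ is a nonnegative complement, then $\cL\oplus(\cE\cap\cR)$ is nonnegative and has codimension $r$. Hence $\nu\leq r$.

Conversely, let $\nu\leq r$. In the quotient by $\cR$ the form is nondegenerate, and the image of $\cE$ has dimension $r$. The codimension of this image is therefore at most the number of positive eigenvalues. So there are positive definite subspaces whose dimension equals this codimension. They form an open set, so one of them is complementary to the image of $\cE$. Lift it to a complement of $\cE+\cR$, and add any complement of $\cE\cap\cR$ in $\cR$. The result is a nonnegative complement of $\cE$. The second summand can be chosen to contain $v$.
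\end{proof}

If $\nu>r$, both inclusions of Problem~\ref{p:1} hold trivially. From now on let $\nu\leq r$, and define
\[
\cV_1:=\ker\begin{bmatrix}N_{12}^\top&N_{22}\end{bmatrix},\qquad
\cV_2:=\begin{cases}\cE+\cR&\text{if }\nu=r,\\ \cE&\text{if }\nu<r.\end{cases}
\]
Under \eqref{eq:Pi}, every $v\notin\cE$ with $v^\top Nv\geq0$ lies in the graph of a solution, a fact used in \cite{QMI}. In general there are exceptions, and the next lemma lists all of them.

\begin{lemma}\label{lem:interp}
Let $\nu\leq r$ and $v=(x,y)\in\R^k\times\R^n$ with $x\neq0$. There is a $Z\in\cS_N$ with $Zx=y$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $Nv=0$;
\item[(b)] $v^\top Nv>0$ and $v\notin\cV_2$;
\item[(c)] $v^\top Nv=0$ and $v\notin\cV_1\cup\cV_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for a nonnegative complement $\cL$ of $\cE$ that contains $v$. Clearly $v^\top Nv\geq0$ is necessary, and the case $Nv=0$ is covered by Lemma~\ref{lem:solv}. So let $Nv\neq0$, and let $v^\perp$ be the hyperplane $\{v'\mid v^\top Nv'=0\}$. Put $\iota=1$ if $v\in\cE+\cR$ and $\iota=0$ otherwise. Note that $\nu\leq r-\iota$ if and only if $v\notin\cV_2$.

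Suppose that $v^\top Nv>0$. The subspaces $\cL$ in question are exactly those of the form $\spn v\oplus\cL'$, where $\cL'$ is a nonnegative complement of $\cE':=(\cE+\spn v)\cap v^\perp$ in $v^\perp$. On $v^\perp$ the form has radical $\cR$ and $\nu$ negative eigenvalues. Moreover, $\dim\cE'=n$ and $\dim(\cE'\cap\cR)=\dim(\cE\cap\cR)+\iota$. By Lemma~\ref{lem:solv}, $\cL'$ exists if and only if $\nu\leq r-\iota$.

Suppose that $v^\top Nv=0$. By the Cauchy--Schwarz inequality, a nonnegative subspace containing $v$ lies in $v^\perp$. It is thus necessary that $\cE\not\subseteq v^\perp$, that is, $v\notin\cV_1$. Assume this. Then $\cE':=\cE\cap v^\perp$ has dimension $n-1$, and a subspace of $v^\perp$ is a complement of $\cE$ if and only if it is a complement of $\cE'$ in $v^\perp$. On $v^\perp$ the form has radical $\cR':=\cR\oplus\spn v$ and $\nu-1$ negative eigenvalues. Moreover, $\dim(\cE'\cap\cR')=\dim(\cE\cap\cR)+\iota$. Since $v\in\cR'\setminus\cE'$, Lemma~\ref{lem:solv} shows that $\cL$ exists if and only if $\nu-1\leq r-1-\iota$.
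\end{proof}

\subsection{Non-strict and strict inequalities}
Let $\mathcal{U}$ be the set of vectors described in Lemma~\ref{lem:interp}. Then $\cS_N\subseteq\cS_M$ means that $v^\top Mv\geq0$ on $\mathcal{U}$, and $\cS_N\subseteq\cS_M^+$ means that $v^\top Mv>0$ on $\mathcal{U}$.

\begin{theorem}[Matrix S-lemma]\label{thm:nonstrict}
Let $\cS_N\neq\varnothing$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\cS_N\subseteq\cS_M$.
\item[(ii)] $v^\top Mv\geq0$ for all $v\in\R^{k+n}$ with $v^\top Nv\geq0$.
\item[(iii)] Either $M-\alpha N\geq0$ for some $\alpha\geq0$, or $N\leq0$ and $M$ is positive semidefinite on $\ker N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (ii) is equivalent to (iii) by Theorem~\ref{thm:classical}. To see that (i) implies (ii), we show that $\mathcal{U}$ is dense in $\mathcal{C}:=\{v\mid v^\top Nv\geq0\}$.

If $N\leq0$, then $\mathcal{C}=\cR$. The set $\mathcal{U}=\cR\setminus\cE$ is nonempty, hence dense in $\cR$.

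Otherwise $\cV_2$ is a proper subspace. Indeed, $\cV_2=\R^{k+n}$ would give $\nu=r=\rank N$ and thus $N\leq0$. By Lemma~\ref{lem:interp}(b), the closure of $\mathcal{U}$ contains every $v$ with $v^\top Nv>0$. Given any $v\in\mathcal{C}$, choose $\bar v$ with $\bar v^\top N\bar v>0$ and $\bar v^\top Nv\geq0$. The vectors $v+t\bar v$, $t>0$, then belong to this closure, and so does $v$.
\end{proof}

\begin{theorem}[Strict matrix S-lemma]\label{thm:strict}
Let $\cS_N\neq\varnothing$. If $N\leq0$, then $\cS_N\subseteq\cS_M^+$ if and only if $M-\diag(\beta I_k,0)$ is positive semidefinite on $\ker N$ for some $\beta>0$.

If $N$ has a positive eigenvalue, then $\cS_N\subseteq\cS_M^+$ if and only if there is an $\alpha\geq0$ such that $M-\alpha N\geq0$ and $\cW:=\ker(M-\alpha N)$ has the following properties:
\begin{enumerate}
\item[(A)] $\cW\cap\ker N\subseteq\cE$;
\item[(B)] if $\alpha=0$, then $\cW\subseteq\cV_2$ or $N$ is negative semidefinite on $\cW$;
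\item[(C)] every $v\in\cW$ with $v^\top Nv=0$ lies in $\cV_1\cup\cV_2$.
\end{enumerate}
These properties hold either for all $\alpha\geq0$ with $M-\alpha N\geq0$, or for none.
\end{theorem}

\begin{proof}
If $N\leq0$, the inclusion says that $v^\top Mv>0$ on $\cR\setminus\cE$. Equivalently, the restriction of $M$ to $\cR$ is positive semidefinite and its kernel lies in $\cE$. This is equivalent to the existence of $\beta$.

Now let $N$ have a positive eigenvalue. By Theorems~\ref{thm:classical} and \ref{thm:nonstrict}, it is necessary that $M-\alpha N\geq0$ for some $\alpha\geq0$. Fix any such $\alpha$. For $v\in\mathcal{U}$, both terms in
\[
v^\top Mv=v^\top(M-\alpha N)v+\alpha v^\top Nv
\]
are nonnegative. Hence $\cS_N\subseteq\cS_M^+$ if and only if no $v\in\mathcal{U}\cap\cW$ has $\alpha v^\top Nv=0$. Property (A) says that there is no such vector of type (a) in Lemma~\ref{lem:interp}, and (C) says the same for type (c). Type (b) can only occur if $\alpha=0$. The set $\{v\in\cW\mid v^\top Nv>0\}$ is open in $\cW$, so it lies in $\cV_2$ if and only if it is empty or $\cW\subseteq\cV_2$. This is (B).
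\end{proof}

\begin{remark}
Property (C) can be checked by linear algebra. The zeros of $v^\top Nv$ in $\cW$ form one subspace if this form is semidefinite on $\cW$, and two subspaces if it is indefinite of rank two. Each subspace must then lie in $\cV_1$ or in $\cV_2$. In the remaining case the form is indefinite and irreducible, so its zeros are not contained in two hyperplanes of $\cW$. Then (C) means that $\cW\subseteq\cV_1$ or $\cW\subseteq\cV_2$.
\end{remark}

\section{Data-driven stabilization revisited}\label{sec:hard}
For quadratic stabilization, the matrix $M$ has $M_{12}=0$ and $M_{22}\leq0$. The lemma of \cite{KS1} therefore already shows that the LMI of \cite[Thm.~14]{WCM} is exact whenever $\Sigma\neq\varnothing$. The only restriction left is the common Lyapunov function. The following theorem answers Problem~\ref{p:2}.

\begin{theorem}\label{thm:hard}
Fix $c\geq1$. Given rational data $(U_-,X)$ with $m=1$ and $T=n+1$, it is NP-hard to distinguish between the following two cases:
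\begin{enumerate}
\item[(a)] the data are informative for stabilization under the bound $W_-W_-^\top\leq cI$;
\item[(b)] the data are not informative for stabilization under the bound $W_-W_-^\top\leq I$.
\end{enumerate}
This holds even if the data form a noise-free trajectory of a controllable system and $[X_-^\top\;\,U_-^\top]$ is nonsingular.
\end{theorem}

For these instances $\Sigma$ is bounded and all assumptions of \cite{WCM} hold. Consider any polynomial-time test that accepts only informative data, whatever class of Lyapunov functions it uses. Unless $\mathrm{P}=\mathrm{NP}$, for every $c$ it rejects some data that would still be informative with $c$ times the noise energy.

The proof occupies the rest of this section. We fix a rational $\theta$ with $0<\theta\leq1/(16\sqrt c)$.

\subsection{Four interpolation points that require six poles}
The first lemma expresses an advantage of dynamic over static state feedback. Such an advantage has been observed for pairs of systems in \cite{ZOS}. Here we need it to be arbitrarily large, and for a convex uncertainty set.

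\begin{lemma}\label{lem:gadget}
There are points $z_1=ir_1$ and $z_2=ir_2$ with distinct rational $r_1,r_2>1$, and polynomials $\chi_0,q_1,q_2\in\mathbb{Q}[z]$ with $\chi_0$ monic of degree six and $\deg q_\ell\leq5$, such that:
\begin{enumerate}
\item[(i)] $\chi_0+\delta_1q_1+\delta_2q_2$ is Schur for all $\delta\in[-1,1]^2$.
\item[(ii)] There are no $\chi,p_1,p_2\in\R[z]$, with $\chi$ monic of degree five and $\deg p_\ell\leq4$, such that
\begin{equation}\label{eq:interp}
\chi_0(z_j)p_\ell(z_j)=\chi(z_j)q_\ell(z_j)\qquad(j,\ell=1,2)
\end{equation}
and $\chi+\delta_1p_1+\delta_2p_2$ has all zeros in $|z|\leq1$ for all $\delta\in[-\theta,\theta]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rational $\sigma\in(0,\frac12]$ such that
\[
\tau:=\frac{\theta(1-\sigma^2)}{2\sigma(1+\sigma^2)}>5.
\]
For a small $\omega\in(0,1]$ and $x=z+z^{-1}$, put
\[
\chi_0=z^3(x^3-\omega^2x),\qquad q_1=z^3(x^2-\sigma^2\omega^2),\qquad q_2=\tfrac12\sigma\omega^3z^3.
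\]
For $\delta\in[-1,1]^2$, the cubic $z^{-3}(\chi_0+\delta_1q_1+\delta_2q_2)$ in $x$ has signs $-,+,-,+$ at $x=-2,-\sigma\omega,\sigma\omega,2$. Its zeros thus lie in $(-2,2)$, and all six zeros in $z$ lie on the unit circle.

The branch $z(x)=x/2+i\sqrt{1-x^2/4}$ is analytic near $0$, and $|z(x)|>1$ for $\IM x>0$. Let $\xi_1=i$, $\xi_2=i\sigma^2$ and $z_j=z(\omega\xi_j)$. At $z_j$ we have $\chi_0/q_1=\omega b_j$ and $q_2/q_1=\omega t_j$, where
\[
b_1=\frac{2i}{1+\sigma^2},\quad b_2=\frac{i(1+\sigma^4)}{1+\sigma^2},\quad t_1=\frac{-\sigma}{2(1+\sigma^2)},\quad t_2=\frac{-1}{2\sigma(1+\sigma^2)}.
\]
We claim that (ii) holds for all small $\omega$. Suppose instead that triples $(\chi,p_1,p_2)$ exist along a sequence $\omega\to0$. Their coefficients are bounded. Consider
\[
\chi(z(\omega\xi)),\qquad \omega p_1(z(\omega\xi)),\qquad p_2(z(\omega\xi))
\]
as functions of $\xi$, and divide them by the largest modulus of their Taylor coefficients of order at most two. A real quintic has no triple zero at $i$. By compactness, the divisor is therefore at least a positive constant times $\omega^2$. Before division, the higher order terms and the quadratic term of the second function are $O(\omega^3)$. Along a subsequence, the three quotients thus converge locally uniformly to polynomials $F,G_1,G_2$, not all zero, of degrees at most $2,1,2$. By \eqref{eq:interp},
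\[
F(\xi_j)=b_jG_1(\xi_j),\qquad G_2(\xi_j)=t_jG_1(\xi_j).
\]
For any $\lambda\in\R$, the value $\delta=(\omega\lambda,\pm\theta)$ is admissible once $\omega$ is small. By Hurwitz's theorem, each polynomial $F\pm\theta G_2+\lambda G_1$ is either identically zero or has no zero in the open upper half-plane $\mathbb{H}$.

If $G_1(\xi_j)=0$, all these polynomials vanish at $\xi_j$, which forces $F=G_1=G_2=0$. Hence $G_1(\xi_j)\neq0$. The functions $F_\pm:=(F\pm\theta G_2)/G_1$ satisfy $F_\pm(\xi_j)=b_j\pm\theta t_j\in\mathbb{H}$. They are therefore not real constants, and so they take no real value on $\mathbb{H}$. It follows that they map $\mathbb{H}$ into itself. By the Nevanlinna representation, $F_\pm(\xi)=\alpha_\pm\xi+g_\pm(\xi)$, where $\alpha_\pm\geq0$, the rational function $g_\pm$ is bounded at infinity, and $\IM g_\pm\geq0$ on $\mathbb{H}$. Evaluating at $\xi_1=i$ gives $\alpha_\pm\leq2$ and $\IM g_\pm(\xi_1)\leq2$. Furthermore,
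\[
g_\pm(\xi_2)-g_\pm(\xi_1)=\mp\tau+i\gamma_\pm,\qquad \gamma_\pm:=(1-\sigma^2)(\alpha_\pm-1)\in[-1,1].
\]
So $g_+$ and $g_-$ are M\"obius maps with the same pole, namely the zero of $G_1$. Let $\varphi$ be the M\"obius map with this pole, $\varphi(\xi_1)=0$ and $\varphi(\xi_2)=1$. Then
\[
g_\pm=g_\pm(\xi_1)+(\mp\tau+i\gamma_\pm)\varphi .
\]
The set $\varphi(\mathbb{H})$ has the form $\{\zeta\mid\psi(\zeta)<0\}$, where $\psi$ is a real multiple of $|\zeta|^2$ plus a real affine function. It contains $0$ and $1$. Since $\psi(0)+\psi(1)=\psi(\frac{1+i}2)+\psi(\frac{1-i}2)$, it also contains one of the points $\frac{1\pm i}2$. At the corresponding point of $\mathbb{H}$, one of $\IM g_+$ and $\IM g_-$ is at most $2+\frac12-\frac\tau2<0$. This contradiction proves the claim.

Fix a small rational $\omega$. The triples that satisfy the zero location condition in (ii) form a compact set. Hence (ii) persists under small changes of $\chi_0$, $q_\ell$ and $z_j$. We may thus make $r_1$ and $r_2$ rational, and replace $\chi_0$ and $q_\ell$ by $\varrho^{-6}\chi_0(\varrho z)$ and $\varrho^{-6}q_\ell(\varrho z)$ for a rational $\varrho>1$ close to $1$. This gives (i).
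\end{proof}

We fix these objects, which depend on $c$ only. The next lemma turns (ii) into a quantitative statement for polynomials of any degree.

\begin{lemma}\label{lem:six}
There is a constant $\rho>0$ with the following property. Let $\chi\in\R[z]$ be monic of degree $n\geq6$, and let $p_1,p_2\in\R[z]$ have degree less than $n$ and satisfy \eqref{eq:interp}. If $\chi_\delta:=\chi+\delta_1p_1+\delta_2p_2$ is Schur for all $\delta\in[-\theta,\theta]^2$, then the coefficient of $(z-1)^{n-6}$ in $\chi$ is at least $\rho^{6n}$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for a sequence $\rho\to0$, where $n$ may vary. Expand all polynomials in powers of $z-1$. A monic real Schur polynomial is then a product of monic linear and quadratic factors with positive coefficients.

If six or more zeros of $\chi$ had distance at least $\rho^n$ from $1$, some of these factors would multiply to a sextic with constant term at least $\rho^{6n}$. The coefficient of $(z-1)^{n-6}$ would then be at least $\rho^{6n}$. So there are at most five such zeros. All zeros have distance less than $2$ from $1$. By Vieta's formulas, the coefficients of $\chi$ of order at most $n-6$ sum to at most $\sum_j\binom nj2^j\rho^n=(3\rho)^n$.

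Since $\chi_\delta+\chi_{-\delta}=2\chi$, the coefficients of $\chi_\delta$ are at most twice those of $\chi$. Division with remainder thus gives
\[
\chi_\delta=(z-1)^{n-5}\tilde\chi_\delta+\psi_\delta,\qquad|\psi_\delta(z)|\leq2(3\rho)^n(|z|+1)^n,
\]
where $\tilde\chi_\delta=\tilde\chi+\delta_1\tilde p_1+\delta_2\tilde p_2$ is a monic quintic. For $|z|>1$ we have $|\chi_\delta(z)|\geq(|z|-1)^n$. Every zero of $\tilde\chi_\delta$ therefore satisfies $|z|-1\leq6\rho(|z|+1)$. It follows that $(\tilde\chi,\tilde p_1,\tilde p_2)$ converges along a subsequence, and that the limit satisfies the zero location condition of Lemma~\ref{lem:gadget}(ii). The limit also satisfies \eqref{eq:interp}, because $\psi_\delta(z_j)\to0$ and $|z_j-1|>1$. This contradicts Lemma~\ref{lem:gadget}.
\end{proof}

\subsection{Encoding cuts in a polynomial}
An \emph{instance} consists of a connected graph with at least one edge and an integer $\kappa\geq0$ not exceeding the number of edges. It is \emph{positive} if some $2$-coloring of the vertices has at most $\kappa$ monochromatic edges, and \emph{negative} otherwise. Recognizing positive instances is the NP-complete maximum cut problem \cite{GJS}.

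We call a quantity \emph{moderate} if its modulus is at most $2^{\pi(L)}$, where $L$ is the size of the instance and $\pi$ is a polynomial that depends only on $c$. Such bounds are known a priori, so the reduction may use them. The letter $\Gamma$ denotes a moderate bound that may change from line to line. The zeros of a polynomial are moderate whenever its coefficients and the reciprocal of its leading coefficient are.

The next lemma is a form of the NP-hardness of single-input static output feedback, which is due to \cite{Lofberg,Ahmadi,Liu}. We give a short proof that provides the margins we need. Polynomials are identified with their coefficient vectors.

\begin{lemma}\label{lem:cut}
From an instance one can compute in polynomial time an integer $d$ and a rational basis of a space $\cL$ of real polynomials of degree at most $d$, such that:
\begin{enumerate}
\item[(i)] if the instance is positive, $\cL$ contains a monic $f$ of degree $d$ with moderate coefficients and all zeros in $\RE s\leq-1$;
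\item[(ii)] if it is negative, every $f\in\cL$ of degree $d$ has a zero in $\RE s\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_J$ be a walk that traverses each edge exactly twice. Put $D=J+2\kappa$ and $d=2D$. Write real polynomials of degree at most $d$ as $p(s)=Q(-s^2)+sP(-s^2)$. By the Hermite--Biehler theorem \cite[Ch.~XV]{Gant}, a polynomial $p$ of degree $d$ is Hurwitz if and only if $Q$ has positive zeros $y_1<\dots<y_D$ and $(-1)^{i-1}Q(0)P(y_i)>0$ for all $i$. Let $\cL_0$ be the space defined by
\[
Q(2j)=0\quad(1\leq j\leq J),\qquad P(2j)=P(2l)\quad\text{whenever }v_j=v_l.
\]
If $p\in\cL_0$ is Hurwitz of degree $d$, color $v_j$ by the sign of $P(2j)$. Whenever $v_j$ and $v_{j+1}$ have the same color, $Q$ has a zero in $(2j,2j+2)$. This happens at most $D-J=2\kappa$ times, so the instance is positive.

Conversely, take a coloring with at most $\kappa$ monochromatic edges. Let $y_1<\dots<y_D$ consist of the numbers $2j$, the numbers $2j+1$ for which $v_j$ and $v_{j+1}$ have the same color, and as many of $2J+1,2J+2,\dots$ as needed. Put $Q(y)=\prod_i(y_i-y)$, and let $P$ be the polynomial of degree less than $D$ with $P(y_i)=(-1)^{i-1}$. Then $P(2j)$ depends only on the color of $v_j$. So $p$ is a monic Hurwitz element of $\cL_0$ of degree $d$, with rational coefficients of polynomial bit size.

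Let $\lambda_1,\dots,\lambda_d$ be the zeros of this $p$. Up to sign, $\prod_{i,j}(\lambda_i+\lambda_j)$ is the resultant of $p(s)$ and $p(-s)$, a nonzero rational of polynomial bit size. All factors are moderate, and each $2\RE\lambda_i$ is one of them. Hence $\RE\lambda_i\leq-2/\Omega$ for an a priori moderate integer $\Omega$. The space $\cL:=\{p((s-1)/\Omega)\mid p\in\cL_0\}$ has the required properties.
\end{proof}

\subsection{Systems with an uncertain input matrix}
We now combine the two ingredients. They are placed in different frequency bands, a device that is also used in \cite{Lofberg,Liu}.

\begin{lemma}\label{lem:robust}
From an instance one can compute in polynomial time a rational controllable single-input pair $(A_0,B_0)$, a rational matrix $E$ and a rational $\varepsilon>0$, such that:
\begin{enumerate}
\item[(i)] if the instance is positive, some $K$ stabilizes all pairs $(A_0+\tilde A,B_0+E\delta+\tilde B)$ with $\norm\delta\leq1$ and $\norm{\tilde A},\norm{\tilde B}\leq\varepsilon$;
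\item[(ii)] if it is negative, no $K$ stabilizes all pairs $(A_0,B_0+E\delta)$ with $\norm\delta\leq2\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Take $d$ and $\cL$ from Lemma~\ref{lem:cut}, and put
\[
n=d+6,\qquad a_0=(z^2+r_1^2)(z^2+r_2^2),\qquad a=a_0\cdot(z-1)^{d+2}.
\]
Let $[p]$ denote the remainder of $p$ modulo $a$. Identify $\R^n$ with the polynomials of degree less than $n$. Let $A_0$ be the map $p\mapsto[zp]$ and let $B_0=1$. This pair is controllable, so $\chi:=\det(zI-A_0-B_0K)$ ranges over all real monic polynomials of degree $n$.

For $e\in\R^n$ we have $e=e(A_0)B_0$ and $\det(zI-A_0-eK)=a-K\adj(zI-A_0)e$. Also, $\adj(zI-A_0)A_0\equiv z\adj(zI-A_0)$ modulo $a$. Together these give
\begin{equation}\label{eq:char}
\det\big(zI-A_0-(B_0+e)K\big)=\chi+[e\chi].
\end{equation}

We will choose rationals $\eta,h\in(0,1)$ with moderate reciprocals, first $\eta$ and then $h$. Until $h$ is fixed, no bound $\Gamma$ depends on it. Let $H$ be the orthogonal projector on $\R^{d+1}$ with kernel $\cL$. Put $\Lambda=H+hI$ and $s=(z-1)/h$.

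The matrix $E$ has $d+3$ columns. The first two, $e_1$ and $e_2$, are defined by $[e_\ell\chi_0]=q_\ell$. They exist because the Schur polynomial $\chi_0$ is coprime to $a$. The others are
\[
e'_j=\eta\,a_0(z)\sum_{i=0}^d\Lambda_{ji}s^{d+1-i}\qquad(j=0,\dots,d).
\]
Given $\chi$, write $g(s):=h^{-d}\chi(1+hs)=\sum_ig_is^i$ and $\bar g:=(g_0,\dots,g_d)$. Then
\begin{equation}\label{eq:mj}
[e'_j\chi]=\eta h^da_0(z)m_j(s),
\end{equation}
where $m_j$ is the remainder of $g(s)\sum_i\Lambda_{ji}s^{d+1-i}$ modulo $s^{d+2}$. The coefficient of $s^{d+1}$ in $m_j$ is $(\Lambda\bar g)_j$.

\emph{Positive instances.} Take $f$ from Lemma~\ref{lem:cut}(i), and choose $K$ such that $\chi=h^d\chi_0(z)f(s)$. Then $[e_\ell\chi]=h^dq_\ell(z)f(s)$. By \eqref{eq:char} and \eqref{eq:mj}, the characteristic polynomial of $A_0+(B_0+E\delta)K$ is
\begin{equation}\label{eq:closed}
h^df(s)\Big(\chi_0+\delta_1q_1+\delta_2q_2+\eta\,a_0\sum_j\delta'_j\frac{m_j(s)}{f(s)}\Big),
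\end{equation}
where $\delta=(\delta_1,\delta_2,\delta'_0,\dots,\delta'_d)$.

Here $g(s)=\chi_0(1+hs)f(s)$, so $\norm{\bar g-\chi_0(1)f}\leq\Gamma h$. As $\Lambda f=hf$, we get $\norm{\Lambda\bar g}\leq\Gamma h$. The coefficients of $m_j$ are thus moderate, and that of $s^{d+1}$ is at most $\Gamma h$ in modulus. For $|z|=1$ we have $|s|\leq2/h$, and hence $|m_j(s)|\leq\Gamma(1+|s|)^d$.

The zeros $\lambda$ of $f$ are moderate and satisfy $\RE\lambda\leq-1$. We take $h$ so small that $h|\lambda|^2\leq1$, which gives $|1+h\lambda|\leq1-h/2$. So $f(s)$ is Schur as a polynomial in $z$. For $|z|=1$ we also get $|s-\lambda|\geq\frac12$, and therefore $1+|s|\leq(3+2|\lambda|)|s-\lambda|$. It follows that $|m_j(s)/f(s)|\leq\Gamma$ on the unit circle.

By Lemma~\ref{lem:gadget}(i), there is a constant $\mu>0$ with $|\chi_0+\delta_1q_1+\delta_2q_2|\geq\mu$ for $|z|=1$ and $\norm\delta\leq1$. Choose $\eta$, independently of $h$, such that the last term in the brackets of \eqref{eq:closed} has modulus at most $\mu/2$ there. By Rouch\'e's theorem \eqref{eq:closed} is Schur, and its modulus on the unit circle is at least $(h/2)^d\mu/2$.

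Once $h$ is fixed, $K$ and $E$ are moderate. By Cramer's rule, so is the resolvent of $A_0+(B_0+E\delta)K$ on the unit circle. For a suitable $\varepsilon$ with moderate reciprocal, perturbations $\tilde A+\tilde BK$ as in (i) therefore cannot move an eigenvalue onto the circle. This proves (i).

\emph{Negative instances.} Suppose that $K$ stabilizes all pairs in (ii). By \eqref{eq:char}, Lemma~\ref{lem:six} applies to $\chi$ and $p_\ell=[e_\ell\chi]$. It gives $g_d\geq\rho^{6n}$. The coefficients of $\chi$ in powers of $z-1$ are positive, with sum $\chi(2)\leq3^n$. Hence all $g_i$ are positive, and $g_i\leq3^nh$ for $i>d$.

The polynomials $\chi\pm\theta[e'_j\chi]$ are monic and Schur, so their coefficients of $z^{n-1}$ have modulus less than $n$. By \eqref{eq:mj}, this gives $\theta\eta|(\Lambda\bar g)_j|/h<n$. Thus
\[
(1+h)^2\norm{H\bar g}^2+h^2\norm{(I-H)\bar g}^2=\norm{\Lambda\bar g}^2\leq\Gamma h^2.
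\]
Consequently $f:=(I-H)\bar g\in\cL$ has moderate coefficients, and all coefficients of $f-g$ are at most $\Gamma h$ in modulus. For small $h$ we have $f_d\geq\rho^{6n}/2$, so $f$ has degree $d$ and moderate zeros. By Lemma~\ref{lem:cut}(ii), one zero $s_0$ has $\RE s_0\geq1$. At this point, $|g(s_0)|\leq\Gamma h$.

On the other hand, every zero $\lambda$ of $g$ has $\RE\lambda<0$. So $|s_0-\lambda|\geq1$, and $|1-\lambda|\leq(1+|s_0-1|)|s_0-\lambda|$. This yields
\[
|g(s_0)|\geq\frac{g(1)}{(1+|s_0-1|)^n}\geq\frac{\rho^{6n}}{\Gamma}.
\]
The two estimates are contradictory once $1/h$ exceeds a moderate bound. We fix $h$ accordingly, which proves (ii).
\end{proof}

\subsection{Construction of the data}
It remains to realize this uncertainty, up to constant factors, by a single trajectory.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $A_0,B_0,E,\varepsilon$ from Lemma~\ref{lem:robust}. Compute a rational square matrix $S$ with
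\[
\tfrac14(EE^\top+\varepsilon^2I)\leq SS^\top\leq EE^\top+\varepsilon^2I,
\]
by rounding the diagonal of an $LDL^\top$ factorization down to powers of four. If $\mathbb{B}$ denotes the unit ball of the appropriate dimension, then $S\mathbb{B}\subseteq E\mathbb{B}+\varepsilon\mathbb{B}$ and $E\mathbb{B}\subseteq2S\mathbb{B}$. Put $A_s=S^{-1}A_0S$, $B_s=S^{-1}B_0$ and $\varepsilon'=\varepsilon/(\norm S\norm{S^{-1}})$. By Lemma~\ref{lem:robust}:
\begin{itemize}
\item for positive instances, one gain stabilizes all $(A_s+\tilde A,B_s+\tilde B)$ with $\norm{\tilde A}\leq\varepsilon'$ and $\norm{\tilde B}\leq1$;
\item for negative instances, no gain stabilizes all $(A_s,B_s+\tilde B)$ with $\norm{\tilde B}\leq4\theta$.
\end{itemize}

The matrix $X_0:=[B_s\;\,A_sB_s\,\cdots\,A_s^nB_s]$ has full row rank. Its kernel is spanned by the coefficient vector $v$ of the characteristic polynomial of $A_s$. Let $U_-$ be a rational multiple of $v^\top$ with $1/(8\theta)\leq\norm{U_-}\leq1/(4\theta)$. Apply this input to $(A_s,B_s)$ without noise, starting from $x(0)=RB_s$ for a large integer $R$. Then $X_-=RX_0+X_1$, where $X_1$ does not depend on $R$. The system $(A_s+\tilde A,B_s+\tilde B)$ is consistent with these data and the bound $W_-W_-^\top\leq cI$ if and only if
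\[
W:=\tilde AX_-+\tilde BU_-
\]
satisfies $\norm W^2\leq c$.

If $\tilde A=0$ and $\norm{\tilde B}\leq4\theta$, then $\norm W\leq1$. Negative instances therefore lead to case (b).

Now let $\tilde A$ and $\tilde B$ be arbitrary, and let $X_0^\dagger$ be the Moore--Penrose inverse of $X_0$. Since $U_-X_0^\dagger=0$, we have $WX_0^\dagger=\tilde A(RI+X_1X_0^\dagger)$. For $R\geq2\norm{X_1X_0^\dagger}$ this gives $\norm{\tilde A}\leq2\norm W\norm{X_0^\dagger}/R$. A moderate $R$ thus ensures that
\[
\norm{\tilde A}\leq\varepsilon'\norm W/\sqrt c\qquad\text{and}\qquad\norm{\tilde A}\norm{X_1}\leq\norm W.
\]
From $Wv=\tilde AX_1v+\tilde BU_-v$ we then obtain
\[
\norm{\tilde B}\leq2\norm W/\norm{U_-}\leq16\theta\norm W\leq\norm W/\sqrt c.
\]
Positive instances therefore lead to case (a). The same estimates show that $W=0$ only if $\tilde A$ and $\tilde B$ vanish, so $[X_-^\top\;\,U_-^\top]$ is nonsingular. All data are computable in polynomial time, which completes the proof.
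\end{proof}

\section{Examples}\label{sec:examples}
We illustrate Theorem~\ref{thm:strict} with $k=2$, $n=1$, $v=(x_1,x_2,y)$ and $Z=[z_1\;\,z_2]$.

\subsection{A strict implication without a uniform margin}
Let $v^\top Nv=2x_1y+x_2^2$ and $v^\top Mv=v^\top Nv+x_1^2$. Then $\cS_N=\{Z\mid2z_1\geq z_2^2\}$. The only multiplier with $M-\alpha N\geq0$ is $\alpha=1$, for which $\cW=\{x_1=0\}=\cV_1$. Since $N$ is nonsingular, (A)--(C) hold and $\cS_N\subseteq\cS_M^+$.

However, no $\alpha\geq0$ and $\beta>0$ satisfy $M-\alpha N\geq\diag(\beta I,0)$. The certificate used in \cite{WCM,QMI,KS1} thus fails to detect this implication, even though $M_{22}=N_{22}=0$ and the generalized Slater condition holds.

\subsection{A disconnected solution set}
Let $v^\top Nv=y^2-x_1^2$. Then $\cS_N=\{Z\mid|z_1|\geq1,\ z_2=0\}$. Neither the generalized Slater condition nor \eqref{eq:Pi} holds. Still, by Theorem~\ref{thm:nonstrict}, every non-strict QMI that is valid on $\cS_N$ has a multiplier.

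Here $\nu=r=1$ and $\cV_2=\{x_1=0\}$. For $v^\top Mv=x_1^2+(x_2-y)^2$, the only multiplier is $\alpha=0$, and $\cW$ is spanned by $\bar v=(0,1,1)\in\cV_2$. Hence (A)--(C) hold and $\cS_N\subseteq\cS_M^+$. Yet $\bar v\notin\cE$, $\bar v^\top N\bar v>0$ and $\bar v^\top M\bar v=0$. In contrast to the non-strict case, the strict matrix implication is not equivalent to its vector counterpart.

\section{Discussion and conclusions}\label{sec:conclusions}
We have characterized when a non-strict QMI implies a strict or non-strict QMI, without assumptions on either. Non-strict implications coincide with the corresponding implications between quadratic forms. For strict implications, the additional information is contained in two explicit subspaces.

We have also shown that the common Lyapunov function in \cite{WCM} marks a computational boundary. With it, informativity is equivalent to an LMI. Without it, the admissible noise level cannot be approximated within any constant factor in polynomial time, unless $\mathrm{P}=\mathrm{NP}$. By Lemma~\ref{lem:robust}, the same holds for the largest real stability radius achievable by state feedback, even if only the input matrix is uncertain.

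Two questions remain open. Our reduction uses numbers of polynomial bit size but exponential magnitude, so it does not prove strong NP-hardness. It also relies on the fixed order of the closed loop, so it says nothing about dynamic controllers of unrestricted order.

\end{document}
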